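\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\TV}{\mathbf{TV}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bq}{\bar q}

\title{\textbf{A slow vehicle with a non-local speed law:\\
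Unconditional well-posedness and the local limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Sylla's traffic model, in which a slow vehicle limits the flux of cars and
adapts its speed to a weighted mean of the density. We prove that it is well posed for
every bounded initial density, every Lipschitz flux and every Lipschitz constraint
function. We then prove the conjecture that its solutions converge to those of the local
model of Delle Monache and Goatin when the weight concentrates. For weights supported in
$[0,\eps]$, the two trajectories differ by $O(\eps\log(1/\eps))$, uniformly in the data,
and this rate is optimal. Finally, we show that an arbitrarily small change of the speed
law can destroy uniqueness for the local model.
\end{abstract}

\tableofcontents

\section{Introduction}

A bus that is slower than the surrounding cars is a bottleneck which moves along the
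road. In the model of Delle Monache and Goatin \cite{DMG}, the car density $\rho$ solves
the Lighthill--Whitham--Richards equation, the flux through the bus trajectory $x=y(t)$ is
limited in the sense of \cite{CG}, and
\begin{equation}\label{A}\tag{A}
 \dot y(t)=\omega\big(\rho(y(t)^+,t)\big).
\end{equation}
For the flux $\rho(1-\rho)$, the speed law $\omega(\rho)=\min\{V,1-\rho\}$ and $\BV$ data,
existence is due to \cite{DMG,LP2}, and uniqueness and stability to Liard and Piccoli
\cite{LP1}. Sylla \cite{S} proposed to replace the trace by a mean value:
\begin{equation}\label{B}\tag{B}
 \dot y(t)=\omega\Big(\int_\R\rho(x+y(t),t)\mu(x)\dd x\Big).
\end{equation}
His main result \cite[Theorem 3.3]{S} is well-posedness under three kinds of assumptions:
the datum is in $\Lp1\cap\BV$, the flux is bell-shaped and piecewise $\bC^1$ in the bus
frame, and the constraint stays strictly below the maximal flux. For data of unbounded
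variation and a nondegenerate flux, he obtains existence without uniqueness. The
difficulty is that the non-local term enters the flux itself, which is not the case for
the fixed bottlenecks of \cite{ADR}, and that $\Lp1$ stability with respect to the flux
requires a $\BV$ bound. On numerical evidence, it is also conjectured in
\cite[Section 5.3]{S} that \eqref{B} converges to \eqref{A} as $\mu\to\delta_{0^+}$ when
$\omega(\rho)=\min\{V,1-\rho\}$, and it is asked whether the local model is well posed for
other speed laws.

We remove all three kinds of assumptions (Theorem \ref{WP}), prove the conjecture with the
optimal rate for the trajectory (Theorem \ref{limit} and Proposition \ref{sharp}), and
answer the last question in the negative (Proposition \ref{illposed}). Our unknown is the
cumulative vehicle count, a primitive of $-\rho$. Its use for bottlenecks is classical in
traffic engineering \cite{Dag}. It solves a Hamilton--Jacobi equation with a flux limiter
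\cite{IM}, and its sup norm is stable with respect to the flux without any $\BV$ bound.
Since $\mu\in\BV$, this weak norm is enough to control \eqref{B}. The link between entropy
and viscosity solutions at an interface was established in \cite{CFGM,FIM} for
time-independent, nondegenerate fluxes. We need it without these restrictions, and give a
direct proof.

Uniqueness is proved in Section \ref{sec2}. Existence and strong continuity with respect to
the data follow in Section \ref{sec3}. Section \ref{sec4} deals with the local limit.

\section{Model, notion of solution and uniqueness}\label{sec2}

\subsection{Model in the bus frame}

Let $F(s,\rho)=f(\rho)-s\rho$. With the origin placed at the bus, the problem reads
\begin{equation}\label{P}
\left\{\begin{array}{ll}
 \p_t\rho+\p_xF(\dot y(t),\rho)=0, & \rho(x,0)=\rho_o(x+y_o),\\[3pt]
 F(\dot y(t),\rho)|_{x=0}\le Q(\dot y(t)),&\\[3pt]
 \dot y(t)=\omega\big(\int_\R\rho(x,t)\mu(x)\dd x\big), & y(0)=y_o,
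\end{array}\right.
\end{equation}
for $x\in\R$ and $0<t<T$. The data are $\rho_o\in\Lp\infty(\R,[0,R])$ and $y_o\in\R$. Our
only standing assumptions are
\begin{equation}\label{H}
\begin{gathered}
 f\in\Lip([0,R],\R),\quad f(0)=f(R)=0,\qquad \omega\in\Lip([0,R],\R^+),\\
 Q\in\Lip([0,\|\omega\|_\infty],\R^+),\qquad
 \mu\in\BV(\R,\R^+),\quad\textstyle\int_\R\mu=1.
\end{gathered}
\end{equation}
We set $\Sigma=1+\|f'\|_\infty+\|\omega\|_\infty$ and
\[
 \Phi_s(a,b)=\operatorname{sign}(a-b)\big(F(s,a)-F(s,b)\big),\qquad
 \cR_s(k,q)=(F(s,k)-q)^+.
\]

\subsection{Notion of solution}

We keep the notion of solution of \cite{S}. It is convenient to state it first for a given
speed $s:[0,T]\to[0,\|\omega\|_\infty]$ and a given level $q:[0,T]\to\R^+$, both bounded and
measurable. Consider $\rho\in\bC([0,T],\Lloc(\R))$ with values in $[0,R]$ such that
\begin{equation}\label{EI}
\begin{aligned}
 \Big[\int_\R|\rho-k|\varphi\dd x\Big]_{t=\tau}^{t=\tau'}
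 \le{}&\int_\tau^{\tau'}\!\!\int_\R|\rho-k|\p_t\varphi+\Phi_{s(t)}(\rho,k)\p_x\varphi\dd x\dd t\\
 &+2\int_\tau^{\tau'}\cR_{s(t)}(k,q(t))\varphi(0,t)\dd t
\end{aligned}
\end{equation}
for all $k\in[0,R]$, $0\le\tau<\tau'\le T$ and all smooth, compactly supported
$\varphi\ge0$. The choices $k=0$ and $k=R$ show that $\rho$ is a weak solution. Hence there
is a unique Lipschitz function $N$, the \emph{count}, such that
\[
 \p_xN=-\rho,\qquad\p_tN=F(s(t),\rho),\qquad N(0,0)=0.
\]
After an integration by parts, the weak constraint inequalities of \cite{S} become
\begin{equation}\label{CI}
 \frac{\mathrm d}{\mathrm dt}N(0,t)\le q(t)\quad\text{for a.e. }t.
\end{equation}

\begin{definition}\label{AWS}
A function $\rho$ as above which satisfies \eqref{EI} and \eqref{CI} is an
\emph{$(s,q)$-solution}. A couple $(\rho,y)$, with $y$ Lipschitz, is an \emph{admissible
weak solution} to \eqref{P} if $\rho$ is a $(\dot y,Q(\dot y))$-solution, the initial
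conditions hold, and the ODE in \eqref{P} holds for a.e.\ $t$.
\end{definition}

For such a solution the right-hand side of the ODE is continuous, so $y\in\bC^1([0,T])$.
The following lemma extracts a maximum principle for $N$ from \eqref{EI}.

\begin{lemma}\label{cone}
Let $\rho$ be an $(s,q)$-solution, $k\in[0,R]$ and
$W(x,t)=N(x,t)+kx-\int_0^tF(s,k)$. Let $0\le\tau<t_0\le T$, $x_0\in\R$ and
$I=\{x:|x-x_0|\le\Sigma(t_0-\tau)\}$. Then
\[
 \operatorname{dist}\big(W(x_0,t_0),W(I,\tau)\big)\le\int_\tau^{t_0}\cR_{s(t)}(k,q(t))\dd t.
\]
If $0\notin I$, the distance is zero.
\end{lemma}

\begin{proof}
By mollification, \eqref{EI} holds for Lipschitz test functions. Fix $\theta>0$. Let $J$ be
the image under $W(\cdot,\tau)$ of the closed $\theta$-neighborhood of $I$. Take a smooth
$h:\R\to[0,1]$ which vanishes on the interval $J$, and let $H$ be its primitive vanishing on
$J$. Let $\chi$ equal $1$ on $\R^-$, vanish on $[\theta,\infty[$, and be affine in between. We
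use
\[
 \varphi=h(W)\,\chi\big(|x-x_0|-\Sigma(t_0-t)\big),
\]
which vanishes at time $\tau$. Since $\p_xW=k-\rho$ and $\p_tW=F(s,\rho)-F(s,k)$, we have
\[
 |\rho-k|\p_tW+\Phi_s(\rho,k)\p_xW=0,\qquad
 \Sigma|\rho-k|\pm\Phi_s(\rho,k)=|\p_tW\mp\Sigma\p_xW|.
\]
The last expression is the modulus of the derivative of $W$ along the lines
$x=x_0\pm(\zeta+\Sigma(t_0-t))$. Integrating along these lines for $0<\zeta<\theta$, we deduce
from \eqref{EI} that
\[
 \frac1\theta\int_0^\theta|H(W(x_0+\zeta,t_0))|+|H(W(x_0-\zeta,t_0))|\dd\zeta
 \le2\int_\tau^{t_0}\cR_s(k,q)\varphi(0,t)\dd t .
\]
Let $h$ increase to $1$ outside $J$, so that $|H|\to\operatorname{dist}(\cdot,J)$. Then let
$\theta\to0$.
\end{proof}

\begin{definition}\label{visc}
Let $s,q$ be continuous. A Lipschitz function $N$ with $-\p_xN\in[0,R]$ is a
\emph{viscosity solution} for $(s,q)$ if it satisfies \eqref{CI} and if, for all
$\phi\in\bC^1$ and $0<t<T$:

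(i) at a local maximum $(x,t)$ of $N-\phi$, we have $\p_t\phi\le F(s(t),-\p_x\phi)$;

(ii) at a local minimum $(x,t)$ of $N-\phi$, we have $\p_t\phi\ge F(s(t),-\p_x\phi)$, or else
$x=0$ and $\p_t\phi\ge q(t)$.
\end{definition}

\begin{lemma}\label{EtoV}
If $s,q$ are continuous, the count of an $(s,q)$-solution is a viscosity solution.
\end{lemma}

\begin{proof}
At the extremum $(x_0,t_0)$, set $k=-\p_x\phi\in[0,R]$ and $\beta=\p_t\phi-F(s(t_0),k)$. At a
maximum, $W(\cdot,\tau)\le W(x_0,t_0)-\beta(t_0-\tau)+o(t_0-\tau)$ on $I$ as $\tau\uparrow t_0$.
At a minimum the reverse inequality holds. If $x_0\ne0$, Lemma \ref{cone} gives $\beta\le0$
and $\beta\ge0$ respectively.

Let $x_0=0$ and $\cR=\cR_{s(t_0)}(k,q(t_0))$. At a minimum we obtain $\beta\ge-\cR$, which is
(ii). At a maximum we obtain $\beta\le\cR$, which is (i) if $\cR=0$. If $\cR>0$, then
\eqref{CI} gives $\p_t\phi\le q(t_0)<F(s(t_0),k)$.
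\end{proof}

\subsection{Uniqueness of the admissible weak solution}

In the next proof the time variable is doubled before the space variable, an idea which
comes from the theory of junctions \cite{LS,BC}.

\begin{proposition}\label{comp}
Let $N^i$ be a viscosity solution for $(s^i,q^i)$, $i=1,2$. For all $t\in[0,T]$,
\[
 \sup_\R\,(N^1-N^2)(\cdot,t)\le\sup_\R\,(N^1-N^2)(\cdot,0)
 +\int_0^t\max\{R|s^1-s^2|,|q^1-q^2|\}.
\]
\end{proposition}

\begin{proof}
Assume that the right-hand side is finite and subtract it from $N^1$. The resulting function
$U$ satisfies \eqref{CI} and (i) for $(s,q)=(s^2,q^2)$, and $U\le N^2$ at $t=0$. Suppose that
$U>N^2$ somewhere. Choose $\delta>0$, and then $0<\gamma<\delta/(2\Sigma T^2)$, so small that
\[
 \Psi(x,t,t')=U(x,t)-N^2(x,t')-\frac{(t-t')^2}{2\beta}-\frac{\delta}{T-t}-\gamma\sqrt{1+x^2}
\]
has a positive maximum for every $\beta>0$. At maximum points, $|t-t'|=O(\beta)$. We can
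therefore fix $\beta$ so that all of them satisfy $0<t,t'<T$ and
\begin{equation}\label{close}
 R|s(t)-s(t')|+|q(t)-q(t')|<\delta/(2T^2).
\end{equation}
Now replace $N^2(x,t')$ in $\Psi$ by $N^2(x',t')+(x-x')^2/(2\theta)$. Along a sequence
$\theta\to0$, maximum points $(x,x',t,t')$ converge to $(\bar x,\bar x,\bar t,\bar t')$, where
$(\bar x,\bar t,\bar t')$ maximizes $\Psi$. Put $\sigma=(t-t')/\beta$ and $k=(x'-x)/\theta$.
By (i),
\[
 \sigma+\delta/T^2\le F(s(t),k)+\Sigma\gamma.
\]
For small $\theta$, this and \eqref{close} give $\sigma<F(s(t'),k)$. By (ii), $x'=0$ and
$\sigma\ge q(t')$. Hence $\bar x=0$ and $(\bar t-\bar t')/\beta\ge q(\bar t')$. On the other hand
$\Psi(0,\cdot,\bar t')$ is maximal at $\bar t$, so \eqref{CI} yields
$(\bar t-\bar t')/\beta+\delta/T^2\le q(\bar t)$. This contradicts \eqref{close}.
\end{proof}

We measure differences of densities with the norm
\[
 \|u\|_*=\sup_{a<b}\Big|\int_a^bu\dd x\Big|\le\|u\|_{\Lp1(\R)},
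\]
which is the oscillation of a primitive of $u$.

\begin{theorem}\label{uniq}
Assume \eqref{H}. Let $(\rho^i,y^i)$ be an admissible weak solution to \eqref{P} with data
$(\rho_o^i,y_o^i)$, $i=1,2$. Set
\[
 K=\max\{R,\|Q'\|_\infty\}\|\omega'\|_\infty\TV(\mu),\qquad
 d_o=\|\rho_o^1-\rho_o^2\|_*+R|y_o^1-y_o^2|.
\]
Then for all $t\in[0,T]$,
\begin{equation}\label{stab}
 \|\rho^1(t)-\rho^2(t)\|_*\le d_oe^{Kt},\qquad
 |\dot y^1(t)-\dot y^2(t)|\le\tfrac12\|\omega'\|_\infty\TV(\mu)\,d_oe^{Kt}.
\end{equation}
In particular, \eqref{P} has at most one admissible weak solution.
\end{theorem}

\begin{proof}
Let $d(t)=\|\rho^1(t)-\rho^2(t)\|_*$, so that $d(0)\le d_o$. Lemma \ref{EtoV} and Proposition
\ref{comp}, applied in both directions, give
\begin{equation}\label{g1}
 d(t)\le d(0)+2\max\{R,\|Q'\|_\infty\}\int_0^t|\dot y^1-\dot y^2|.
\end{equation}
For every constant $c$ we have $\int(\rho^1-\rho^2)\mu\dd x=\int(N^1-N^2-c)\dd\mu'$, where
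$\mu'$ is the derivative measure of $\mu$. The best choice of $c$ gives
\begin{equation}\label{g2}
 \Big|\int_\R(\rho^1-\rho^2)(x,t)\mu(x)\dd x\Big|\le\tfrac12\TV(\mu)\,d(t).
\end{equation}
Gronwall's lemma concludes the proof.
\end{proof}

\section{Existence and well-posedness}\label{sec3}

\subsection{Finite volume scheme in the bus frame}

\begin{proposition}\label{exist}
If $s,q$ are continuous, every datum in $\Lp\infty(\R,[0,R])$ gives rise to a unique
$(s,q)$-solution.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{EtoV} and Proposition \ref{comp}. For existence we use the
constrained scheme of \cite{AGS,S}, written for the count.

\emph{Step 1: convergence of the counts.} Extend $f$ by zero. Take
$\lambda=\Delta t/\Delta x=1/(2\Sigma)$, $s^n=s(n\Delta t)$, $q^n=q(n\Delta t)$, and
\[
 \bF^n(a,b)=\tfrac12\big(F(s^n,a)+F(s^n,b)\big)+\tfrac\Sigma2(a-b),\qquad
 \bF_j^n=\begin{cases}\bF^n&\text{if }j\ne0,\\ \min\{\bF^n,q^n\}&\text{if }j=0.\end{cases}
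\]
Starting from the values of the initial count at the points $j\Delta x$, set
\[
 N_j^{n+1}=N_j^n+\Delta t\,\bF_j^n(\rho^n_{j-1/2},\rho^n_{j+1/2}),\qquad
 \rho_{j+1/2}^n=(N_j^n-N_{j+1}^n)/\Delta x .
\]
This scheme is monotone both for $N$ and for $\rho$. One step leaves a constant density $k$
unchanged, except in the two cells next to $x=0$, where it becomes
$k\pm\lambda\cR_{s^n}(k,q^n)$. In particular $0$ and $R$ are stationary, so
$\rho^n_{j+1/2}\in[0,R]$. The interpolated counts are thus uniformly Lipschitz.

Any locally uniform limit $N$ satisfies \eqref{CI}, since $N_0^{n+1}-N_0^n\le q^n\Delta t$. It
satisfies (i) and (ii) by the usual argument \cite{BS}. Indeed, near a strict extremum of
$N-\phi$ there is a discrete extremum $(j,n+1)$. There, monotonicity compares
$(\phi_j^{n+1}-\phi_j^n)/\Delta t$ with $\bF_j^n$ evaluated on $\phi$, and we have
$\min\{\bF^n,q^n\}\le\bF_j^n\le\bF^n$, with $\bF_j^n=\bF^n$ for $j\neq0$. By Proposition
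\ref{comp}, the whole sequence converges. Set $\rho(\cdot,t)=-\p_xN(\cdot,t)$.

\emph{Step 2: entropy inequalities.} The convergence of the densities is only weak, so we
restart the scheme at an arbitrary time $\tau$ from $N(\cdot,\tau)$. By Step 1 and uniqueness,
the resulting piecewise constant densities satisfy $\rho_\Delta(t)\rightharpoonup\rho(t)$ for
every $t\ge\tau$. Let $\Phi_j^n$ be the difference of the values of $\bF_j^n$ on
$\max\{\rho^n,k\}$ and on $\min\{\rho^n,k\}$. Monotonicity gives
\[
 |\rho_{j+1/2}^{n+1}-k|-|\rho_{j+1/2}^n-k|+\lambda(\Phi_{j+1}^n-\Phi_j^n)
 \le\lambda\cR_{s^n}(k,q^n)\mathbf 1_{j\in\{-1,0\}}.
\]
Write $E(t)=\int|\rho(x,t)-k|\varphi(x,t)\dd x$. Summation by parts yields
\begin{equation}\label{AEI}
\begin{aligned}
 \int_\R|\rho_\Delta(t)-k|\varphi(t)\dd x\le E(\tau)
 &+\int_\tau^t\!\!\int_\R|\rho_\Delta-k|\p_t\varphi+\Phi_\Delta\p_x\varphi\\
 &+2\int_\tau^t\cR_s(k,q)\varphi(0,\cdot)+o(1).
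\end{aligned}
\end{equation}
Here $\Phi_\Delta$ is bounded. Away from the two central cells, it differs from
$\Phi_s(\rho_\Delta,k)$ by at most $C|\rho_\Delta(x,t)-\rho_\Delta(x-\Delta x,t)|+o(1)$. By weak
lower semicontinuity, $E(t)-E(\tau)\le C(t-\tau)$.

Given a compact set $\mathcal K$, there are finitely many constants $k_i$ and test functions
$\varphi_i(x)\ge0$ such that $\sum\varphi_i\ge1$ on $\mathcal K$ and
$\sum\int|\rho(\tau)-k_i|\varphi_i$ is as small as we wish. Applying \eqref{AEI} to each of
them, we find
\begin{equation}\label{short}
 \lim_{t\downarrow\tau}\ \limsup_{\Delta x\to0}\ \sup_{\tau\le t'\le t}
 \|\rho_\Delta(t')-\rho(\tau)\|_{\Lp1(\mathcal K)}=0.
\end{equation}
By \eqref{AEI} and \eqref{short}, the upper right derivative of $E$ at $\tau$ is at most
\[
 \int_\R|\rho(\tau)-k|\p_t\varphi+\Phi_{s(\tau)}(\rho(\tau),k)\p_x\varphi\dd x
 +2\cR_{s(\tau)}(k,q(\tau))\varphi(0,\tau).
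\]
Since $E(t)-Ct$ is nonincreasing, this bound can be integrated, which gives \eqref{EI}.

Finally, $\rho$ is weakly continuous in time, and right-continuous in $\Lloc$ by
\eqref{short}. On a trapezoid of determinacy which avoids the bus, it therefore coincides, in
the road frame, with a Kru\v zkov solution \cite{K}. As $\rho$ is bounded, it belongs to
$\bC([0,T],\Lloc(\R))$.
\end{proof}

\subsection{Well-posedness for bounded data}

\begin{theorem}\label{WP}
Assume \eqref{H}. For all $\rho_o\in\Lp\infty(\R,[0,R])$ and $y_o\in\R$, Problem \eqref{P} has
exactly one admissible weak solution, and \eqref{stab} holds. Moreover, if
$\|\rho_o^\ell-\rho_o\|_{\Lp1}\to0$ and $y_o^\ell\to y_o$, then $y^\ell\to y$ in $\bC^1([0,T])$ and
$\rho^\ell\to\rho$ in $\Lloc(\R\times[0,T])$.
\end{theorem}

\begin{proof}
For $s\in\bC([0,T],[0,\|\omega\|_\infty])$, let $\rho[s]$ be the $(s,Q(s))$-solution with datum
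$\rho_o(\cdot+y_o)$, and let $\Gamma s(t)=\omega(\int\rho[s](x,t)\mu(x)\dd x)$. The estimates
\eqref{g1} and \eqref{g2} give $|\Gamma s^1-\Gamma s^2|(t)\le K\int_0^t|s^1-s^2|$. Thus $\Gamma$
has a fixed point, which provides a solution. By Theorem \ref{uniq}, only the strong
convergence of $\rho^\ell$ remains to be proved.

Let $\nu$ be the Young measure of a subsequence. Its barycenter is $\rho$, and it satisfies the
averaged form of \eqref{EI} with $s=\dot y$, $q=Q(\dot y)$ and the same initial datum. We write
$\Phi=\Phi_{s(t)}$ and $F=F(s(t),\cdot)$. Three classical results apply on each side of the
$\bC^1$ curve $y$, in the road frame.
\begin{itemize}
\item For a.e.\ $(x,t)$, $f$ is affine on the convex hull of the support of $\nu_{x,t}$
\cite{T}.
\item We have $\p_t\langle\nu,|\cdot-\rho|\rangle+\p_x\langle\nu,\Phi(\cdot,\rho)\rangle\le0$ for
$x\ne0$, with zero initial value \cite{DiP}.
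\item There are $\rho^\pm\in\Lp\infty(0,T)$ such that, for every $k$, $\Phi(\rho,k)$ has the
strong $\Lp1$ traces $\Phi(\rho^\pm,k)$ at $x=0^\pm$ \cite{P}.
\end{itemize}
Let $d(a,b)=\sup_k|\Phi(a,k)-\Phi(b,k)|$. As $\Phi$ is Lipschitz in $k$, the last result means
that $d(\rho(\pm x,\cdot),\rho^\pm)\to0$ in $\Lp1(0,T)$ as $x\downarrow0$ (an essential limit).
Also $F(\rho^-)=F(\rho^+)\le q$.

Along a sequence $h\to0$, the means $h^{-1}\int_0^h\langle\nu_{\pm x,t},\Phi(\cdot,k)\rangle\dd x$
converge weakly-$*$ in $t$ to functions $\Psi^\pm(t,k)$ which are Lipschitz in $k$. By
approximation with simple functions, $k$ may depend measurably on $t$. The traces of
$\langle\nu,\Phi(\cdot,\rho)\rangle$ are therefore $\Psi^\pm(t,\rho^\pm)$. It suffices to prove
\begin{equation}\label{diss}
 \Psi^+(t,\rho^+)\le\Psi^-(t,\rho^-).
\end{equation}
Indeed, the second result above then holds across $x=0$, and integration over cones gives
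$\nu=\delta_\rho$.

The averaged form of \eqref{EI} gives $\Psi^+(t,k)\le\Psi^-(t,k)$ whenever $F(k)\le q$, and in
particular for $k=\rho^\pm$. This proves \eqref{diss} where $d(\rho^-,\rho^+)=0$. Elsewhere we
claim that $\Psi^-(t,\rho^+)=0$. For $x<0$ we have
$\langle\nu,\Phi(\cdot,\rho^+)\rangle=\Phi(\rho,\rho^+)$, whose trace is
$\Phi(\rho^-,\rho^+)=0$, unless $\rho^+$ lies inside the convex hull of the support of $\nu$. In
that case $F$ is affine between $\rho$ and $\rho^+$, so
\[
 d(\rho,\rho^+)=|F(\rho)-F(\rho^+)|=|F(\rho)-F(\rho^-)|\le d(\rho,\rho^-).
\]
Hence $d(\rho^-,\rho^+)\le2d(\rho,\rho^-)$, which occurs for a vanishing proportion of the points
as $h\to0$. The claim follows. In the same way $\Psi^+(t,\rho^-)=0$. Thus
$\Psi^+(t,\rho^+)\le0\le\Psi^-(t,\rho^-)$.
\end{proof}

\begin{remark}
The constraint may reach the maximal flux, $f$ may have affine parts and any number of
extrema, and $\omega$ need not be monotone. The constants in \eqref{stab} do not depend on $f$
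or on the solutions.
\end{remark}

\section{The local limit}\label{sec4}

\subsection{The local model}

In this section we assume, besides \eqref{H}, that
\begin{equation}\label{HL}
\begin{gathered}
 f\in\bC^2([0,R]),\quad f''\le-\alpha<0,\qquad
 \omega(\rho)=\min\{V,f(\rho)/\rho\},\quad 0<V<f'(0),\\
 Q(s)\ge Q(V)>0\quad\text{for }0\le s\le V.
\end{gathered}
\end{equation}
This covers the model of \cite{DMG}, where $f(\rho)=\rho(1-\rho)$ and $Q(s)$ is a multiple of
$(1-s)^2$.

\begin{definition}
A \emph{local solution} is a couple $(\rho,y)$ as in Definition \ref{AWS}, with the ODE replaced
by the following condition: for a.e.\ $t$, the function $\rho(\cdot,t)$ has an approximate right
limit at $0$, and $\dot y(t)=\omega(\rho(0^+,t))$.
\end{definition}

\begin{theorem}\label{limit}
Assume \eqref{HL}. For all $\rho_o\in\Lp\infty(\R,[0,R])$ and $y_o\in\R$ there is a unique local
solution $(\rho,y)$. Let $(\rho^\mu,y^\mu)$ be the solution to \eqref{P} with the same data and
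any weight $\mu$ as in \eqref{H}. For $\eps>0$, set
\[
 \eta=1-\int_0^\eps\mu\dd x,\qquad\delta=\eps\log(2+T/\eps)+\eta T.
\]
Then for all $t\in[0,T]$,
\begin{gather}
 |y^\mu(t)-y(t)|+\|\rho^\mu(t)-\rho(t)\|_*\le C\delta,\label{rate}\\
 \|\rho^\mu(\cdot-y^\mu(t),t)-\rho(\cdot-y(t),t)\|_{\Lp1(\R)}\le C(\delta+\sqrt{\delta T}),
 \label{rateL1}
\end{gather}
where $C$ depends only on $f$, $V$ and $Q$.
\end{theorem}

In particular, convergence holds for every sequence of weights whose mass on $[0,\eps]$ tends
to $1$ for each $\eps>0$. No monotonicity of the weights and no bound on their variation is
needed. From now on, $C,c,A,\dots$ are positive constants depending only on $f$, $V$ and $Q$.

\subsection{Comparison with the free road}

We now work in the frame which starts at $y_o$ and moves with speed $V$. The flux and the speed
law become $g(\rho)=f(\rho)-V\rho$ and $w=\omega-V$, and the bus is at $z(t)=y(t)-y_o-Vt$. Let
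$\rho^*$ be the positive zero of $g$. Then $w=0$ on $[0,\rho^*]$ and $w(\rho)=g(\rho)/\rho$ on
$[\rho^*,R]$. Put $\bq=\min\{Q(V),\max g\}>0$, and let $\check\rho\le\hat\rho$ be the roots of
$g=\bq$. Note that $0<\hat\rho<\rho^*$.

A \emph{curve} is a Lipschitz function $Y$ on $[0,T]$ with $-V\le\dot Y\le0$. A \emph{constrained
solution} is a $(\dot y,Q(\dot y))$-solution issued from the given data, with $0\le\dot y\le V$.
We keep the letters $\rho,N$ for its density and count in the new frame, and we set
$m(t)=N(z(t),t)$. We write $\rho^f,N^f$ for the entropy solution without a bus and its count.
Finally,
\[
 G(x,t)=\max_{0\le k\le R}\big(g(k)t-kx\big).
\]

We use the following standard facts on uniformly concave fluxes, see \cite[Chapter 11]{Daf}.

(a) Ole\u\i nik's inequality: $\rho^f(x',t)\ge\rho^f(x,t)-(x'-x)/(\alpha t)$ for $x'>x$, that is,
$\p_x^2N^f\le1/(\alpha t)$. Conversely, a weak solution satisfying it is an entropy solution.

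(b) If a density has a one-sided limit $r(t)$ along a curve $Y$ for a.e.\ $t$, then the
derivative of its count along $Y$ is $g(r)-\dot Yr$ a.e.

(c) Off the bus, $\rho(\cdot,t)$ is locally $\BV$ for $t>0$. From each continuity point starts a
backward characteristic, a segment of slope $g'(k)$ on which $\rho=k$. We call it \emph{emitted}
at time $\tau$ if it ends on the bus at a time $\tau>0$. Otherwise it reaches $t=0$ and we call it
\emph{free}. These segments do not cross. Where they last for a time $h$, inequality (a) holds for
$\rho$ with $h$ in place of $t$.

Integration of $\p_tN=g(\rho)$ along segments gives $N(x,t)\le N(x',\tau)+G(x-x',t-\tau)$, with
equality along characteristics. Hence $\dot m\le G(\dot z,1)$, and the Lax--Hopf formula takes the
form
\begin{equation}\label{LH}
 N(x,t)=\min\Big\{N^f(x,t),\ \min_{0\le\tau\le t}\big[m(\tau)+G(x-z(\tau),t-\tau)\big]\Big\}.
\end{equation}
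We shall use one more elementary fact.

(d) Let $\psi\le N^f(\cdot,t)$ be continuous on an interval and locally affine where the
inequality is strict. Then $\psi''\le1/(\alpha t)$. Indeed, a smooth function which touches $\psi$
from below touches either an affine function or $N^f(\cdot,t)$ from below.

To a curve $Y$ we associate
\[
 M[Y](t)=\min_{0\le\tau\le t}\big[N^f(Y(\tau),\tau)+\bq(t-\tau)\big],\qquad
 \cC[Y]=\{t:M[Y](t)=N^f(Y(t),t)\}.
\]
The function $M[Y]$ is Lipschitz, has derivative $\bq$ outside the closed \emph{contact set}
$\cC[Y]$, and decreases when $Y$ is increased.

\begin{lemma}\label{lower}
Every constrained solution satisfies
\begin{equation}\label{low}
 N(x,t)\ge\min\big\{N^f(x,t),\ M[z](t)-\check\rho\,(x-z(t))\big\}.
\end{equation}
In particular $m\ge M[z]$.
\end{lemma}

\begin{proof}
Let $\underline m(t)=\min_{\tau\le t}[m(\tau)+\bq(t-\tau)]$. Since $G(x,t)\ge\bq t-\check\rho x$ and
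$z$ is nonincreasing, \eqref{LH} gives \eqref{low} with $\underline m$ in place of $M[z]$. It
remains to show that $\underline m\ge M[z]$.

Fix $t$, and let $t_1$ be the first minimizer of $m(\tau)-\bq\tau$ on $[0,t]$. We are done if
$m(t_1)=N^f(z(t_1),t_1)$. Otherwise $t_1>0$ and $N<N^f$ near $(z(t_1),t_1)$. In that neighborhood
we then have $N(x,\tau)+\check\rho(x-z(\tau))\ge\underline m(\tau)$. Lemma \ref{cone} with
$k=\check\rho$ gives, for $\tau<t_1$ close to $t_1$,
\[
 m(t_1)\ge\underline m(\tau)+\int_\tau^{t_1}\min\{F(\dot y,\check\rho),Q(\dot y)\}
 \ge\underline m(\tau)+\bq(t_1-\tau).
\]
This contradicts the choice of $t_1$.
\end{proof}

\begin{lemma}\label{interp}
If two constrained solutions satisfy $|z^1-z^2|\le d$ and $|N^1-N^2|\le d$, then
$\|\rho^1(t)-\rho^2(t)\|_{\Lp1(\R)}\le C(d+\sqrt{dt})$.
\end{lemma}

\begin{proof}
Both densities equal $\rho^f$ where $|x-z^1(t)|>2\max\{d,\Sigma t\}$. Consider an interval
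$\ell\le\pm(x-z^1(t))\le2\ell$, with $2d\le\ell\le2\Sigma t$. Its backward characteristics last for a
time $\ell/(2\Sigma)$, so by (c) both densities have variation at most $C$ there. Cutting it into
$n$ equal parts, we bound the $\Lp1$ distance on it by $2dn+C\ell/n$. This is at most
$C\sqrt{d\ell}$ for a suitable $n$. Sum over dyadic values of $\ell$.
\end{proof}

\subsection{A stability estimate for trajectories}

A local solution moves like a free bus outside its contact set and like the cars, when they
are slower, inside it. We split this rule into two inequalities and allow for an error. Fix
$t_0>0$ and an integrable function $e\ge0$ on $]t_0,T[$.

\begin{definition}
A curve $Y$ is \emph{$e$-lower} if $\frac{\mathrm d}{\mathrm dt}M[Y]\ge-e$ a.e.\ on $]t_0,T[$. A
couple $(Y,M)$, where $Y$ is a curve and $M\le N^f(Y,\cdot)$ is Lipschitz, is \emph{$e$-upper} if,
a.e.\ on $]t_0,T[$, we have $\dot M\le\bq+e$ and
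\[
 \dot Y<-e\quad\Longrightarrow\quad M=N^f(Y,t),\quad\rho^f(Y^+,t)\ge\rho^*,\quad\dot M\le e.
\]
\end{definition}

\begin{lemma}\label{local}
For a local solution, $m=M[z]$, the curve $z$ is $0$-lower and $(z,m)$ is $0$-upper.
\end{lemma}

\begin{proof}
Let $r=\rho(z^+,t)$. By (b), $\dot m=g(r)-w(r)r=g(r)^+\ge0$. Where $\dot z<0$ we have $\dot m=0$.
Where $\dot z=0$ we have $\dot m\le\bq$, by \eqref{CI}. As $m\le N^f(z,\cdot)$, it follows that
$m\le M[z]$, and Lemma \ref{lower} gives equality. At a.e.\ time where $\dot z<0$, we have
$\dot m\ne\bq$, so $t\in\cC[z]$. Then \eqref{low} gives
$\rho^*<r\le\max\{\rho^f(z^+,t),\check\rho\}$.
\end{proof}

\begin{proposition}\label{lyap}
Let $Y_1$ be $e$-lower and $(Y_2,M_2)$ be $e$-upper, with $Y_2\le Y_1$. Then for $t\ge t_0$,
\[
 Y_1(t)-Y_2(t)\le C\Big(Y_1(t_0)-Y_2(t_0)+t_0+\int_{t_0}^te\Big).
\]
\end{proposition}

\begin{proof}
The main term of our Lyapunov function is the integral of $\max\{r,\rho^*\}$ between the two
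curves, where $r$ is an auxiliary density which accounts for the queues behind $Y_1$.

\emph{Step 1: the auxiliary density.} Let $\hat\lambda=g'(\hat\rho)\le0$ and
\[
 \hat G(x,t)=\max_{\hat\rho\le k\le R}\big(g(k)t-kx\big)
 =\begin{cases}G(x,t)&\text{if }x\le\hat\lambda t,\\
 \bq t-\hat\rho x&\text{if }x\ge\hat\lambda t.\end{cases}
\]
On the set $\{x\le Y_1(t)\}$, define the Lipschitz function
\[
 \hat N(x,t)=\min\Big\{N^f(x,t),\ \min_{0\le\tau\le t}
 \big[N^f(Y_1(\tau),\tau)+\hat G(x-Y_1(\tau),t-\tau)\big]\Big\},
\]
and let $\Omega=\{\hat N<N^f\}$. The bracket is always at least $N^f(x,t)-C(t-\tau)$, and it is at
least $N^f(x,t)$ where $\hat G=G$. Near a point of $\Omega$, the function $\hat N$ is therefore a
minimum of parallel planes. So it is locally affine in $\Omega$, with $\p_x\hat N=-\hat\rho$ and
$\p_t\hat N=\bq$.

It follows that $\p_t\hat N=g(r)$ a.e., where $r=-\p_x\hat N$. By (d) and (a), $r$ is an entropy
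solution with one-sided limits everywhere. Since $g(\rho^*)=0$, the function $u=\max\{r,\rho^*\}$
satisfies
\begin{equation}\label{ent}
 \p_tu+\p_xg(u)\le0\quad\text{for }x<Y_1(t).
\end{equation}

\emph{Step 2: the Lyapunov function.} Put $n_i=\hat N(Y_i,\cdot)$, $M_1=M[Y_1]$, $D=M_2-n_2$,
$\kappa=\rho^*/\hat\rho$, and
\[
 \Lambda=I+(n_1-M_1)+\kappa D^+,\qquad I(t)=\int_{Y_2(t)}^{Y_1(t)}u(x,t)\dd x.
\]
Since $\hat G(x,t)\ge\bq t$ for $x\le0$, we have $M_1\le n_1\le N^f(Y_1,\cdot)$. Thus
$\Lambda\ge\rho^*(Y_1-Y_2)$. Moreover $\Lambda(t_0)\le C(Y_1(t_0)-Y_2(t_0)+t_0)$.

Where $Y_2<Y_1$, let $r_1=r(Y_1^-,t)$ and $r_2=r(Y_2^+,t)$. Where $Y_2=Y_1$, let $r_1=r_2=\hat\rho$
if this point is in $\Omega$, and $r_1=r_2=\rho^f(Y_2^+,t)$ if not. In all cases, for a.e.\ $t$:
\begin{itemize}
\item $\dot n_i=g(r_i)-\dot Y_ir_i$;
\item $r_i=\hat\rho$ if $(Y_i,t)\in\Omega$;
\item $r_2\ge\rho^f(Y_2^+,t)$ if $(Y_2,t)\notin\Omega$, because $\hat N\le N^f$ with equality at
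that point.
\end{itemize}
Let $u_i=\max\{r_i,\rho^*\}$ and $\phi_i=g(u_i)-\dot Y_iu_i$. By \eqref{ent},
$\dot I\le\phi_2-\phi_1$ in distributions on the open set $\{Y_2<Y_1\}$. Outside this set, the
continuous function $I\ge0$ vanishes. Hence $I(t)-Ct$ is nonincreasing, and
$\dot I\le\phi_2-\phi_1$ a.e. It suffices to show that
\[
 J_1=-\phi_1+\dot n_1-\dot M_1\le e,\qquad
 J_2=\phi_2+\kappa\tfrac{\mathrm d}{\mathrm dt}D^+\le Ce\qquad\text{a.e.}
\]

\emph{Step 3: estimate of $J_1$.} On $\cC[Y_1]$ we have $n_1=M_1$, so $J_1=-\phi_1$ a.e. This equals
$-\dot M_1\le e$ if $r_1\ge\rho^*$, and $\rho^*\dot Y_1\le0$ otherwise.

Outside $\cC[Y_1]$ we have $\dot M_1=\bq$. If $r_1\ge\rho^*$, then $J_1=-\bq$. If $r_1<\rho^*$, then
$J_1=\dot n_1-(\bq-\rho^*\dot Y_1)$, and we distinguish three cases.
\begin{itemize}
\item If $r_1\ge\hat\rho$, then $g(r_1)\le\bq$, so $\dot n_1\le\bq-\rho^*\dot Y_1$.
\item If $r_1<\hat\rho$ and $\dot Y_1\le\hat\lambda$, then $k\mapsto g(k)-\dot Y_1k$ increases on
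$[0,\hat\rho]$, so $\dot n_1\le\bq-\hat\rho\dot Y_1$.
\item If $r_1<\hat\rho$ and $\dot Y_1>\hat\lambda$, then $n_1(t)=N^f(Y_1(t),t)$. Taking $\tau=t$ in
the definition of $n_1(t+h)$, we get $\dot n_1\le\hat G(\dot Y_1,1)=\bq-\hat\rho\dot Y_1$.
\end{itemize}
In each case $J_1\le0$.

\emph{Step 4: estimate of $J_2$.} Where $D>0$, the point $(Y_2,t)$ is in $\Omega$, so
$\phi_2=-\rho^*\dot Y_2$ and $\dot D=\dot M_2-\bq+\hat\rho\dot Y_2$. Thus
$J_2=\kappa(\dot M_2-\bq)\le\kappa e$.

Where $D\le0$ we have $J_2=\phi_2$ a.e. If $\dot Y_2\ge-e$, then $\phi_2\le Re$ because $g(u_2)\le0$.
If $\dot Y_2<-e$, then $n_2\ge M_2=N^f(Y_2,t)$. So $D=0$, the point is not in $\Omega$, and
$r_2\ge\rho^*$. Hence $\phi_2=\dot n_2=\dot M_2\le e$ a.e.
\end{proof}

\subsection{The non-local trajectory}

In this subsection $(\rho,z)$ is the solution to \eqref{P}, so that $z\in\bC^1$. We call
$]z(t),z(t)+\eps[$ the \emph{window}, and we denote by $S(t)$ and $\underline S(t)$ the essential
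supremum and infimum of $\rho(\cdot,t)$ on it. With $\eta_1=R\|\omega'\|_\infty\eta$, we have
\begin{equation}\label{window}
 w(S(t))-\eta_1\le\dot z(t)\le w(\underline S(t))+\eta_1.
\end{equation}
Since $w(k)-g'(k)\ge\alpha\rho^*/2$ on $[\rho^*,R]$, there is $c>0$ such that
$w(\min\{k+c,R\})>g'(k)+2c$ on this interval. We assume that $\eta_1\le c$. Then
\begin{equation}\label{slow}
 k\in[\rho^*,R]\ \text{ and }\ \dot z(t)\le g'(k)+c\quad\Longrightarrow\quad S(t)>k+c.
\end{equation}

The bus may emit densities above $\rho^*$, and so may be slowed down by its own waves. The next
lemma shows that a slowdown can nevertheless be traced back to a nearby jam of the free solution.

\begin{lemma}\label{jam}
There are $A_1,A_2,C$ such that, with $a=A_1\eps$, the conditions $t\ge A_2\eps$ and $S(t)>\rho^*$
imply
\[
 \rho^f((z(t)+a)^+,t)\ge S(t)-C\eps/t,\qquad N^f(z(t)+a,t)\le m(t)-\hat\rho a.
\]
\end{lemma}

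\begin{proof}
\emph{Step 1.} For $\ell\ge\rho^*$, let $P(\ell)$ be the following statement: there is $A$ such
that, whenever $t>A\eps$, $k\ge\ell$ and $S(t)>k$, a free characteristic of density larger than
$k$ starts from the window at some time in $[t-A\eps,t]$. It is vacuously true for $\ell\ge R$. We
show that $P(\ell+c)$, with constant $A$, implies $P(\ell)$ with constant $A+B$, where
$cB=2+\Sigma A$.

Let $t>(A+B)\eps$, and let $\gamma$ be a characteristic of density $k_1>k$ starting from the window
at time $t$. We may assume that it is emitted, at some time $\tau$. If
$\dot z(t')\le g'(k_1)+c$ for some $t'\in[t-B\eps,t]$, then \eqref{slow} and $P(\ell+c)$ at time $t'$
give the conclusion.

Otherwise the distance $d=\gamma-z$ satisfies $\dot d<-c$ on $[t-B\eps,t]$. So $\tau<t-B\eps$ and
$d(t-B\eps)>cB\eps$. Let $t'$ be the first time after $\tau$ at which $d=cB\eps$. Then
$\dot d(t')\ge0$, hence $S(t')>k_1+c$ by \eqref{slow}. As $|\dot d|\le\Sigma$, we have
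$t'-A\eps>\tau$ and $d>\eps$ on $[t'-A\eps,t']$. By $P(\ell+c)$, a free characteristic starts, at one
of these times, from a point between the bus and $\gamma$. This is impossible, because it would
have to cross one of them. Thus $P(\rho^*)$ holds after finitely many steps, with some constant $A$.

\emph{Step 2.} Let $t>2A\eps$ and $\rho^*\le k<S(t)$. Let $(x_1,t_1)$ be the starting point given by
$P(\rho^*)$. There $N=N^f$. Since $N\le N^f$ and $N^f(\cdot,t_1)$ is semiconcave, we also have
$\rho^f(x_1,t_1)=\rho(x_1,t_1)>k$. Put $A'=1+2\Sigma A$. Inequality (a) at time $t_1\ge t/2$ and the
finite speed of propagation give
\[
 \rho^f(x,t)\ge k-C\,\frac{x-z(t)}{t}\qquad\text{for }x\ge z(t)+A'\eps.
\]
Letting $k\uparrow S(t)$ proves the first inequality, for any $A_1>A'$.

The points $(z(t),t)$ and $(z(t)+A'\eps,t)$ are within $C\eps$ of $(x_1,t_1)$. Hence
$m(t)\ge N^f(z(t)+A'\eps,t)-C\eps$, and
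\[
 m(t)-N^f(z(t)+a,t)\ge(\rho^*-Ca/t)(a-A'\eps)-C\eps.
\]
As $\hat\rho<\rho^*$, the right-hand side is at least $\hat\rho a$ if we take first $A_1$ and then
$A_2$ large.
\end{proof}

We enlarge $A_2$ so that $\rho^*-1/(\alpha A_2)\ge\check\rho$, and we set
\[
 t_0=A_2\eps,\qquad Y=z+a,\qquad M=\min\{N^f(Y,\cdot),\,m-\hat\rho a\}.
\]
Since $m\le N^f(z,\cdot)\le N^f(Y,\cdot)+Ra$, we have $M\le m\le M+Ra$.

\begin{proposition}\label{approx}
Let $e(t)=C(\eps/t+\eta)$ with $C$ large enough. Then $z$ is $e$-lower and $(Y,M)$ is $e$-upper.
Moreover $0\le m-M[z]\le C\delta$, and for every $t\ge t_0$,
\begin{equation}\label{speed}
 \dot z\ge w(\rho^f(Y^+,t))-e,\qquad\dot z\ge-e\ \text{ unless }M=N^f(Y,t).
\end{equation}
\end{proposition}

\begin{proof}
Outside $\cC[z]$, the derivative of $M[z]$ is $\bq$. On $\cC[z]$ it is $g(r)-\dot zr$ a.e., where
$r=\rho^f(z^+,t)$. This is nonnegative if $r\le\rho^*$. If $r>\rho^*$ and $t\ge t_0$, then
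$\rho^f\ge r-\eps/(\alpha t)\ge\check\rho$ on the window. So \eqref{low} gives $N=N^f$ on the window,
and \eqref{window} gives $\dot z\le w(r)+C(\eps/t+\eta)$. Thus $z$ is $e$-lower.

Now let $r=\rho^f(Y^+,t)$. By \eqref{window} and Lemma \ref{jam}, the inequalities \eqref{speed} hold
with an error $e_1=C_1(\eps/t+\eta)$. Where $\dot z<-e_1$, we therefore have $r>\rho^*$,
$M=N^f(Y,t)$ and, a.e., $\dot M=r(w(r)-\dot z)\le Re_1$.

Where $\dot z\ge-e_1$, there are two cases. If $M=m-\hat\rho a$, then a.e.
\[
 \dot M=\dot m\le\min\{Q(V+\dot z),G(\dot z,1)\}\le\bq+Ce_1.
\]
Otherwise $M=N^f(Y,t)\le N^f(z,t)-\hat\rho a$, so the mean of $\rho^f$ on $[z,Y]$ is at least
$\hat\rho$. By (a), $r\ge\hat\rho-a/(\alpha t)$, and a.e.\ $\dot M=g(r)-\dot zr\le\bq+Ce_1$. Thus
$(Y,M)$ is $e$-upper, with $e=Ce_1$.

Finally, $t_0+\int_{t_0}^Te\le C\delta$. Hence, for $\tau\le t$,
\[
 m(t)\le M(\tau)+\bq(t-\tau)+C\delta\le N^f(z(\tau),\tau)+\bq(t-\tau)+C\delta.
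\]
Together with Lemma \ref{lower}, this proves the bounds on $m-M[z]$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

\emph{Step 1: a limit trajectory.} Take the weights $\eps_j^{-1}\mathbf 1_{[0,\eps_j]}$ with
$\eps_j\to0$. Along a subsequence, $z_j\to z$ and $N_j\to N$ uniformly. By Lemma \ref{interp},
$\rho_j\to\rho$ in $\bC([0,T],\Lloc(\R))$. By Proposition \ref{approx}, the function
$m=N(z,\cdot)$ equals $M[z]$ and is nondecreasing. Define
\[
 \sigma(t)=w(\rho^f(z(t)^+,t))\,\mathbf 1_{\cC[z]}(t).
\]
The function $x\mapsto\rho^f(x^+,t)$ is upper semicontinuous, and $M_j\to M[z]$. So \eqref{speed}
gives $\liminf\dot z_j(t)\ge\sigma(t)$ for every $t>0$. On the other hand, $\dot z\le0$,
$\dot m\ge0$ and (b) give $\dot z\le\sigma$ a.e. Therefore
\[
 \int_0^T(\dot z_j-\sigma)^-\to0,\qquad
 \int_0^T(\dot z_j-\sigma)\to\int_0^T(\dot z-\sigma)\le0.
\]
It follows that $\dot z=\sigma$ and $\dot z_j\to\dot z$ in $\Lp1(0,T)$. We can now pass to the limit in
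\eqref{EI} and \eqref{CI}, so $\rho$ is a constrained solution.

\emph{Step 2: the limit is a local solution.} Consider a continuity point $x>z(t)$ of
$\rho(\cdot,t)$ at which $N<N^f$. Its characteristic, of density $k$, is emitted at a time
$\tau\notin\cC[z]$, since otherwise $N(x,t)\ge N^f(x,t)$. Near $\tau$ we have $\dot z=0$ and
$\dot m=\bq$. As $\tau$ is an interior minimizer in \eqref{LH}, we get $g(k)=\bq$. Also $g'(k)\ge0$, so
$k=\check\rho$. By (d), the limit $r=\rho(z(t)^+,t)$ exists for every $t>0$.

At a.e.\ time where $\dot z=0$ we have $g(r)=\dot m\ge0$, so $w(r)=0$. Where $\dot z=\sigma<0$, we have
$t\in\cC[z]$ and $\rho^f(z^+,t)>\rho^*$. Then \eqref{low} gives $N=N^f$ just to the right of $z(t)$, so
$w(r)=\sigma$. In both cases $\dot z=w(r)$.

\emph{Step 3: the estimates.} Let $(\rho,z)$ be any local solution, and let $z^\mu$, $m^\mu$, $N^\mu$,
$Y$, $M$ refer to the non-local one. If $\eta_1>c$ or $t_0\ge T$, then $T\le C\delta$ and \eqref{rate}
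is trivial. Otherwise we apply Proposition \ref{lyap} twice, using Lemma \ref{local} and Proposition
\ref{approx}. Recall that two Lipschitz functions have the same derivative a.e.\ on the set where
they coincide.

First, $Y_1=\max\{z^\mu,z\}$ is $e$-lower. Indeed, let $t\in\cC[Y_1]$, and let $Z$ be one of the two
curves for which $Z(t)=Y_1(t)$. Then $M[Y_1](t)\le M[Z](t)\le N^f(Y_1(t),t)$, so $M[Y_1](t)=M[Z](t)$.
Comparing $Y_1$ with $(z,m)$ gives $z^\mu-z\le C\delta$.

Second, $(Y_2,M_2)=(\min\{Y,z\},\max\{M,m\})$ is $e$-upper. Indeed, $M_2\le N^f(Y_2,\cdot)$ and
$\dot M_2\le\bq+e$. At a.e.\ time where $\dot Y_2<-e$, one of the two couples has the same position and
speed as $Y_2$. Its second component then equals $N^f(Y_2,t)$, hence equals $M_2$, and the required
properties carry over. Comparing $z$ with $(Y_2,M_2)$ gives $z-z^\mu\le a+C\delta\le C\delta$.

It follows that $|m^\mu-m|\le|M[z^\mu]-M[z]|+C\delta\le C\delta$. By \eqref{LH},
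$|N^\mu-N|\le C\delta$. This proves \eqref{rate}, and Lemma \ref{interp} gives \eqref{rateL1}. Since
$\delta$ can be made arbitrarily small, the local solution is unique. \qed

\subsection{Optimality and other speed laws}

In both examples below, $f(\rho)=\rho(1-\rho)$ and $R=1$.

\begin{proposition}\label{sharp}
Assume \eqref{HL} and let $\mu=\eps^{-1}\mathbf 1_{[0,\eps]}$. If $T/\eps$ is large enough, there is an
initial density for which $y^\mu(T)-y(T)\ge c\,\eps\log(T/\eps)$.
\end{proposition}

\begin{proof}
Here $\rho^*=1-V$ and $g(\rho)=\rho(\rho^*-\rho)$. Let $b=\min\{\rho^*-\hat\rho,V\}$, so that
$b\le\rho^*/2$. Denote by $\langle\theta\rangle\in[-\eps/2,\eps/2[$ the representative of $\theta$
modulo $\eps$. The sawtooth
\[
 \rho^f(x,t)=\rho^*-\frac{\langle x+\rho^*t\rangle}{2t+\eps/(2b)}
\]
is an entropy solution with values in $[\hat\rho,1]$. In particular $g(\rho^f)\le\bq$. Its mean over
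any window is $\rho^*$, so $(\rho^f,0)$ is the non-local solution.

Let $z$ solve $\dot z=-(\rho^f(z,t)-\rho^*)^+$ with $z(0)=0$. The phase $\theta=z+\rho^*t$ satisfies
$\rho^*/2\le\dot\theta\le\rho^*$, so the curve crosses the shocks transversally. The flux through it is
$g(\rho^f)^+\le\bq$. Hence $(\rho^f,z)$ is the local solution, and
\[
 -z(T)=\int_0^T\frac{\langle\theta(t)\rangle^-}{2t+\eps/(2b)}\dd t.
\]
While $\theta$ runs through its $j$-th period, we have $t\le2j\eps/\rho^*$, and the numerator has
integral at least $\eps^2/(8\rho^*)$. This period thus contributes at least $c\eps/j$. There are at
least $\lfloor\rho^*T/(2\eps)\rfloor$ complete periods.
\end{proof}

\begin{proposition}\label{illposed}
Let $0<V<1$ and $Q(s)=\beta(1-\beta)(1-s)^2$ with $0<\beta<1/2$. For small $\theta>0$, the speed law
\[
 \omega_\theta(\rho)=\min\big\{V,\ 1-\rho,\ \max\{V-\theta,1-\rho/\beta\}\big\}
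\]
is Lipschitz, nonincreasing, and within $\theta$ of $\min\{V,1-\rho\}$. For this law, the constant
datum $\rho_o=(1-V)/2$ gives rise to infinitely many local solutions.
\end{proposition}

\begin{proof}
Fix $s\in[V-\theta,V]$. The roots of $F(s,\cdot)=Q(s)$ are $\check\rho_s=\beta(1-s)$ and
$\hat\rho_s=(1-\beta)(1-s)$. For small $\theta$ we have $\check\rho_s<\rho_o<\hat\rho_s$. In the bus
frame, let $\rho$ take the values $\rho_o,\hat\rho_s,\check\rho_s,\rho_o$ from left to right, with jumps
at
\[
 x=(\check\rho_s-\rho_o)t,\qquad x=0,\qquad x=(\hat\rho_s-\rho_o)t.
\]
The outer jumps are entropy shocks. The middle one carries the flux $Q(s)$ and satisfies \eqref{EI},
because $\Phi_s(\check\rho_s,k)-\Phi_s(\hat\rho_s,k)=2\cR_s(k,Q(s))$. Since
$\omega_\theta(\check\rho_s)=s$, the couple $(\rho,y_o+st)$ is a local solution for every such $s$.
\end{proof}

\subsection{Discussion}

By Theorem \ref{WP}, the non-local model is well posed for the speed laws of Proposition
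\ref{illposed}. The averaging in \eqref{B} thus restores a uniqueness which can fail for \eqref{A},
and some restriction on $\omega$ is necessary for the first assertion of Theorem \ref{limit}.

The results above have the following limits. For rough data, the Lipschitz dependence of the density
is obtained in the norm $\|\cdot\|_*$, and the dependence in $\Lloc$ is only shown to be continuous.
The local limit is proved under \eqref{HL}, which excludes triangular fluxes. Finally, Proposition
\ref{sharp} concerns estimates which are uniform in the data. We do not claim that the logarithm is
needed for a fixed $\BV$ datum, nor that \eqref{rateL1} is optimal.

\end{document}
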